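\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\def \bW {\overline{\mathcal{W}}}
\def \N {\mathcal{N}}
\def \F {\mathcal{F}}
\def \Ent {\mathcal{H}}
\def \dist {{\rm dist}}
\def \Rmin {R_{\operatorname{min}}}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{A short proof of the local Sobolev inequality on Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
In this article, we give a short proof of the theorem of Chan, Ma, and Zhang that the Nash entropy at a point of a complete Ricci flow bounds from below the local $\nu$-functional of a ball centered there. The only geometric input is one Bochner inequality for bounded solutions to the forward heat equation. It replaces both Perelman's monotonicity formula and Bamler's Harnack inequality for the Nash entropy, and no Gaussian bound is needed. One of the constants in the theorem is slightly improved.
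\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Local Sobolev inequalities on Ricci flow}

A lower bound for Perelman's entropy \cite{Per02} amounts to a logarithmic Sobolev inequality. Starting from this observation, Q.~Zhang \cite{Zhq07} obtained a Sobolev inequality along compact Ricci flows, with constants controlled by the initial metric. For ancient flows, Chan, Ma, and Zhang \cite{CMZ21b} showed that a bound on the pointed Nash entropy of Hein and Naber \cite{HN14} can take the place of the initial metric.

These inequalities are global, and so they depend on the most collapsed part of the manifold. In \cite{CMZ21c}, Chan, Ma, and Zhang found a local version, stated in terms of B.~Wang's local $\nu$-functional \cite{W18}, in which only the Nash entropy at one point appears. Our purpose is to give a simpler proof of that theorem.

As in \cite{CMZ21c}, $(M^n,g_t)_{t\in I}$ denotes a complete Ricci flow whose curvature is bounded on every compact subinterval of $I$, and $B_t(x,r)$ denotes a $g_t$-ball. We take $M$ to be connected. The remaining notation is collected in Section 2.

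\begin{Theorem}\label{main}
Suppose that $[-r^2,0]\subseteq I$. For all $x_0\in M$ and all $\tau,A>0$,
\begin{equation}\label{localnu}
\nu\left(B_0(x_0,Ar),g_0,\tau r^2\right)\ge \N_{x_0,0}(r^2)-\sqrt{\tfrac{2n}{3}}\,A-\frac n2\tau-\frac n2\log(1+\tau).
\end{equation}
\end{Theorem}

This implies \cite[Theorem 1.1]{CMZ21c}, which is the same statement with $\sqrt n$ in place of $\sqrt{2n/3}$.

The proof in \cite{CMZ21c}, the only one of which we are aware, evolves a test function by the conjugate heat equation and compares it with conjugate heat kernels by Jensen's inequality. We keep this outline. In \cite{CMZ21c} it rests on two substantial results.
\begin{enumerate}[(i)]
\item Perelman's monotonicity formula on a noncompact manifold, valid up to the time at which the solution has compact support. This is justified with Gaussian bounds and gradient estimates, following \cite[\S4]{W18} and \cite[\S9]{CMZ21a}.
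\item Bamler's Harnack inequality for the Nash entropy \cite[Corollary 5.11]{Bam20a}, as extended to noncompact flows in \cite{MZ21}. This depends in turn on Bamler's sharp gradient estimate, on the Hein--Naber Poincar\'e inequality, and again on Perelman's formula.
\end{enumerate}
We use none of these results. Apart from Shi's derivative estimates and basic linear parabolic theory, everything is proved below.

By parabolic rescaling, \emph{we assume from now on that $r=1$ and $[-1,0]\subseteq I$.}

\subsection{A Bochner inequality for the heat equation}

For a function $h$ on a time-slice and a number $a$, put
\[
Q_a[h]:=a^2R+2a\Delta h-|\nabla h|^2 .
\]

\begin{Proposition}\label{Bochner}
Let $-1<s<t\le0$, and let $V\in C_b^\infty(M\times[s,t])$ solve $\Box V=0$. Then for all $a,b\in\mathbb R$ and $y\in M$,
\begin{equation}\label{key}
\int_M Q_a[V](x,s)\,K(y,t\,|\,x,s)\,dg_s(x)\le Q_b[V](y,t)+\frac{n(a-b)^2}{2(t-s)}.
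\end{equation}
\end{Proposition}

This inequality is not new. Up to normalization, the cases $a=b$ and $a>b>0$ are the gradient estimates $({\rm GE}_{L_0})$ and $({\rm GE}_{L_-})$ of Flaim and Hupp \cite{FH25}, who trace the formula behind the first one to \cite[Lemma 6.88]{RFV1}. They also show that these estimates give the monotonicity of Perelman's functionals by duality. A related duality argument was developed by Huang and Peng \cite[\S3]{HP26} for complete flows without curvature bounds. The proof of \eqref{key} takes a few lines, and we include it.

Taking $V=0$ and $(a,b)=(0,1)$, and letting $s\searrow-1$, we recover the classical bound
\begin{equation}\label{Rlower}
R_{g_t}\ge-\frac{n}{2(1+t)}\quad\text{ for all }\quad t\in(-1,0].
\end{equation}

\subsection{The entropy of conjugate heat flows}

Three further choices of $(a,b)$ give all the estimates that we need. We write $\Ent$ for the Boltzmann entropy and $\F$ for Perelman's energy. The choices $(1,0)$ and $(1,b)$ control the growth of $\Ent$ backward in time.

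\begin{Proposition}\label{growth}
\begin{enumerate}[(1)]
\item For every $y\in M$, the function $\N_{y,0}$ is nonincreasing on $(0,1]$.
\item Let $u_t$ be the conjugate heat flow of a test function $u_0$, and let $p:=\frac2n\F(u_0)$. Then $p\ge-1$, and
\[
\Ent(u_s)\le\Ent(u_0)+\frac n2\log(1+p|s|)\quad\text{ for all }\quad s\in(-1,0).
\]
\end{enumerate}
\end{Proposition}

Part (1) is well known \cite{HN14,Bam20a}. Part (2) is an integrated form of Perelman's inequality $\frac{d}{dt}\F\ge\frac2n\F^2$ \cite[\S1]{Per02}, and is the analogue of Costa's concavity of the entropy power \cite{Cos85}; see also \cite{LL20}. We derive both parts by the duality idea of \cite{FH25}.

The main new observation is that the choice $(a,b)=(\frac12,0)$ controls the dependence of the Nash entropy on its base point. For this value of $a$, the Fisher information of the heat kernel cancels from the left side of \eqref{key}, and so it never has to be estimated.

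\begin{Proposition}\label{Lipschitz}
Let $s\in(-1,0)$ and suppose that $R_{g_s}\ge\Rmin$. Then for all $x,y\in M$,
\[
\N_{x,0}(|s|)\le\N_{y,0}(|s|)+\frac12\left(\frac{n}{2|s|}-\Rmin\right)^{\frac12}\dist_0(x,y).
\]
\end{Proposition}

This Lipschitz constant is half of the one in \cite[Theorem 5.9]{Bam20a}.

\medskip

\emph{Remark.} Proposition \ref{Lipschitz} requires a lower bound for $R$ at the earlier time $s$, and \eqref{Rlower} gives none at $s=-1$. We therefore stop the conjugate heat flow at $s=-\frac34$. The factor $\frac12$ above and the optimal form of Proposition \ref{growth}(2) more than make up for the shorter time interval.

\medskip

Sections 3--5 carry the titles of the three subsections above, and each contains the proofs of the corresponding statements.

\section{Preliminaries}

\subsection{Perelman's entropy and Nash entropy}

Let $\Box=\partial_t-\Delta$ and $\Box^*=-\partial_t-\Delta+R$, and let $K(y,t\,|\,x,s)$, $s<t$, be the heat kernel. It solves $\Box K=0$ in $(y,t)$ and $\Box^*K=0$ in $(x,s)$, and it has unit integral in $x$. We abbreviate
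\[
K_{y,s}:=K(y,0\,|\,\cdot\,,s).
\]
For a bounded probability density $u_t$ on $(M,g_t)$, let
\[
\Ent(u_t):=-\int_Mu_t\log u_t\,dg_t\in(-\infty,\infty].
\]
The Nash entropy is
\begin{equation}\label{defNash}
\N_{y,0}(|s|):=\Ent(K_{y,s})-\frac n2\log(4\pi|s|)-\frac n2,\qquad s\in[-1,0).
\end{equation}
We do not need to know in advance that it is finite.

A \emph{test function} in an open set $\Omega\subseteq M$ is a probability density $u_0=w^2$ on $(M,g_0)$ with $0\le w\in C_0^\infty(\Omega)$. For such a function, set
\begin{align}
\F(u_0)&:=\int_M\left(4|\nabla w|^2+Rw^2\right)dg_0,\nonumber\\
\bW(g_0,u_0,\tau)&:=\tau\F(u_0)+\Ent(u_0)-\frac n2\log(4\pi\tau)-n.\label{defW}
\end{align}
Then $\nu(\Omega,g_0,\tau)$ is the infimum of $\bW(g_0,u_0,\tau')$ over all test functions in $\Omega$ and all $\tau'\in(0,\tau]$. The \emph{conjugate heat flow} of $u_0$ is
\begin{equation}\label{CHF}
u_t:=\int_MK_{y,t}\,u_0(y)\,dg_0(y),\qquad t\in[-1,0).
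\end{equation}

\subsection{Bounded solutions to the heat equations}

We write $C_b^\infty$ for the smooth functions which are bounded together with each of their covariant and time derivatives. Let $-1<s<t\le0$. By Shi's estimates \cite{Sh89}, every derivative of the curvature is bounded on $M\times[s,0]$. Hence the local Schauder estimates hold uniformly on $M$, after pulling back by the exponential map, and bounded solutions to the Cauchy problem are unique. We use the following standard facts; see \cite[Chapters 24 and 26]{RFV3} for the construction and basic properties of $K$.

\begin{enumerate}[(H1)]
\item For $h\in C_b^\infty(M)$, the function $V(y,t)=\int_Mh\,K(y,t\,|\,\cdot\,,s)\,dg_s$ belongs to $C_b^\infty(M\times[s,0])$ and solves $\Box V=0$ with $V(\cdot,s)=h$.

\item The flow \eqref{CHF} belongs to $C_b^\infty(M\times[s,0])$. The kernel $K_{y,\cdot}$ belongs to $C_b^\infty(M\times[s,t])$ if $t<0$. Both solve $\Box^*u=0$ and have unit mass.

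\item (Duhamel's formula) For $v\in C_b^\infty(M\times[s,t])$,
\begin{equation}\label{Duhamel}
\int_Mvu\,dg_t-\int_Mvu\,dg_s=\int_s^t\int_M(\Box v)\,u\,dg_{t'}\,dt'.
\end{equation}
Here $u$ is either of the solutions in (H2), or $u=K(y,t\,|\,\cdot\,,\cdot)$, in which case the first term means $v(y,t)$.

\item Let $D\subseteq M$ be compact and $\delta\in(0,1)$. Then $K_{y,s}(x)$ is bounded uniformly for $y\in D$, $x\in M$, and $s\in[-1,-\delta]$. For each such $s$, the function $\sup_{y\in D}\left(K_{y,s}+|\nabla_yK_{y,s}|\right)$ is integrable on $(M,g_s)$.
\end{enumerate}

No Gaussian bound is needed for (H4). Indeed, if $D'$ is a compact neighborhood of $D$, interior estimates in the variables $(y,t)$ give
\[
\sup_{y\in D}\left(K_{y,s}(x)+|\nabla_yK_{y,s}(x)|\right)\le C\int_{-\delta/2}^0\int_{D'}K(y',t\,|\,x,s)\,dg_t(y')\,dt ,
\]
and $K(y',t\,|\,x,s)$ has mass $1$ in $x$ and mass at most $e^{\sup|R|}$ in $y'$.

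\section{Local Sobolev inequalities on Ricci flow}

In this section, we deduce Theorem \ref{main} from Propositions \ref{growth} and \ref{Lipschitz}. The entropy of a test function is compared first with that of its conjugate heat flow, and then with that of the conjugate heat kernel based at $x_0$.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $u_0$ be a test function in $B_0(x_0,A)$, let $p=\frac2n\F(u_0)$, and fix $s=-\frac34$. By \eqref{Rlower} we have $R_{g_s}\ge-2n$, so Proposition \ref{Lipschitz} holds with the constant $\frac12(\frac{2n}3+2n)^{1/2}=\sqrt{2n/3}$. Together with Proposition \ref{growth}(1), it gives
\[
\N_{y,0}(\tfrac34)\ge\N_{x_0,0}(\tfrac34)-\sqrt{\tfrac{2n}3}\,A\ge\N_{x_0,0}(1)-\sqrt{\tfrac{2n}3}\,A=:\N_*\quad\text{ for all }\quad y\in B_0(x_0,A).
\]
Apply Jensen's inequality to \eqref{CHF} and the concave function $-z\log z$, and then use \eqref{defNash}:
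\[
\Ent(u_s)\ge\int_M\Ent(K_{y,s})\,u_0(y)\,dg_0(y)\ge\N_*+\frac n2\log(3\pi)+\frac n2 .
\]
Tonelli's theorem justifies the order of integration, since (H4) gives a constant $C$ with $K_{y,s}\log(C/K_{y,s})\ge0$ for all $y$ in the support of $u_0$.

By Proposition \ref{growth}(2), $\Ent(u_0)\ge\Ent(u_s)-\frac n2\log(1+\frac34p)$. Inserting these two bounds into \eqref{defW}, we obtain
\[
\bW(g_0,u_0,\tau)\ge\N_*+\frac n2\Big(\tau p-1-\log\big(\tau(p+\tfrac43)\big)\Big).
\]
Let $z:=\tau(1+p)\ge0$. Since $z\le e^{z-1}$ and $\frac13<e^{-1}\le e^{z-1}$, we have
\[
\tau(p+\tfrac43)=z+\tfrac\tau3\le(1+\tau)e^{z-1}.
\]
As $\tau p=z-\tau$, it follows that
\[
\bW(g_0,u_0,\tau)\ge\N_*-\frac n2\tau-\frac n2\log(1+\tau).
\]
This holds for every $\tau>0$, and the right side decreases in $\tau$. Taking the infimum over test functions and over scales in $(0,\tau]$ proves \eqref{localnu}.
\end{proof}

\section{A Bochner inequality for the heat equation}

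In this section, we prove Proposition \ref{Bochner} by completing a square.

\begin{proof}[\textbf{Proof of Proposition \ref{Bochner}}]
Along the Ricci flow we have $(\partial_t\Delta)V=2\langle\Ric,\nabla^2V\rangle$. This identity, Bochner's formula, and the evolution equation of $R$ give
\[
\Box\Delta V=2\langle\Ric,\nabla^2V\rangle,\qquad\Box|\nabla V|^2=-2|\nabla^2V|^2,\qquad\Box R=2|{\Ric}|^2.
\]
Let $c$ be the affine function of time with $c(s)=a$ and $c(t)=b$. Then
\begin{align*}
\Box Q_c[V]&=2\left|c\Ric+\nabla^2V\right|^2+2c'(cR+\Delta V)\\
&=2\left|c\Ric+\nabla^2V+\tfrac12c'g\right|^2-\frac n2(c')^2\ \ge\ -\frac{n(a-b)^2}{2(t-s)^2}.
\end{align*}
Now apply \eqref{Duhamel} with $v=Q_c[V]\in C_b^\infty(M\times[s,t])$ and $u=K(y,t\,|\,\cdot\,,\cdot)$.
\end{proof}

\section{The entropy of conjugate heat flows}

In this section, we prove Propositions \ref{growth} and \ref{Lipschitz}. In both proofs we would like to apply \eqref{key} with initial value $-\log u$, where $u$ solves the conjugate heat equation. To keep all functions bounded, we work with
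\[
\Ent_\varepsilon(u_t):=-\int_Mu_t\log(u_t+\varepsilon)\,dg_t,\qquad\varepsilon>0 .
\]
For a bounded probability density this is finite, and it increases to $\Ent(u_t)$ as $\varepsilon\searrow0$ by monotone convergence.

\subsection{Growth of the entropy}

\begin{Lemma}\label{deBruijn}
Let $u\in C_b^\infty(M\times[s,t])$ be one of the solutions in {\rm(H2)}, and let $\Lambda$ be continuous on $[s,t]$. Suppose that
\[
\int_MQ_1[h]\,u\,dg_{t'}\le\Lambda(t')\quad\text{ for all }\quad h\in C_b^\infty(M)\ \text{ and }\ t'\in(s,t).
\]
Then $\Ent(u_s)\le\Ent(u_t)+\int_s^t\Lambda(t')\,dt'$.
\end{Lemma}

\begin{proof}
The function $v:=-\log(u+\varepsilon)$ belongs to $C_b^\infty(M\times[s,t])$. From $\partial_tu=-\Delta u+Ru$ we get
\[
\Box v=-2\Delta v+|\nabla v|^2-\frac{Ru}{u+\varepsilon}=-Q_1[v]+\frac{\varepsilon R}{u+\varepsilon}.
\]
Hence \eqref{Duhamel} and the hypothesis imply
\[
\Ent_\varepsilon(u_s)\le\Ent_\varepsilon(u_t)+\int_s^t\Lambda(t')\,dt'+\sup|R|\int_s^t\int_M\min\{u,\varepsilon\}\,dg_{t'}\,dt'.
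\]
The last term tends to zero with $\varepsilon$, by dominated convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{growth}}]
Given $t'\in(-1,0)$ and $h\in C_b^\infty(M)$, let $V$ be the solution in (H1) with $V(\cdot,t')=h$. Proposition \ref{Bochner} with $a=1$ says that
\begin{equation}\label{aone}
\int_MQ_1[h]\,K_{y,t'}\,dg_{t'}\le Q_b[V](y,0)+\frac{n(1-b)^2}{2|t'|}\quad\text{ for all }\quad y\in M,\ b\in\mathbb R.
\end{equation}

(1) Take $b=0$. Since $Q_0[V]=-|\nabla V|^2\le0$, Lemma \ref{deBruijn} applies to $K_{y,\cdot}$ with $\Lambda(t')=\frac n{2|t'|}$, and
\[
\Ent(K_{y,s})\le\Ent(K_{y,t})+\frac n2\log\frac{|s|}{|t|}\quad\text{ for }\quad-1<s<t<0.
\]
This extends to $s=-1$ by Fatou's lemma, applied to $K_{y,s}\log(C/K_{y,s})\ge0$ with $C$ from (H4). By \eqref{defNash}, this is the asserted monotonicity.

(2) By \eqref{Rlower} we have $R_{g_0}\ge-\frac n2$, and so $p\ge-1$. Since $u_0=w^2$ has compact support, we may integrate by parts and complete the square:
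\[
\int_MQ_b[V]\,u_0\,dg_0=b^2\F(u_0)-\int_M\left|w\nabla V+2b\nabla w\right|^2dg_0\le\frac n2\,b^2p .
\]
Integrate \eqref{aone} in $y$ against $u_0\,dg_0$, and choose $b=(1+p|t'|)^{-1}$. This gives
\[
\int_MQ_1[h]\,u_{t'}\,dg_{t'}\le\frac n2\left(b^2p+\frac{(1-b)^2}{|t'|}\right)=\frac n2\cdot\frac p{1+p|t'|}.
\]
The claim follows from Lemma \ref{deBruijn} on the interval $[s,0]$.
\end{proof}

\subsection{Dependence on the base point}

\begin{proof}[\textbf{Proof of Proposition \ref{Lipschitz}}]
Let $\phi(z):=z\log(z+\varepsilon)$ for $z\ge0$. Then
\begin{equation}\label{phi}
\phi''(z)=\frac{z+2\varepsilon}{(z+\varepsilon)^2}>0\qquad\text{ and }\qquad z\phi''(z)\le1 .
\end{equation}
By (H4), the function
\[
E(y):=\Ent_\varepsilon(K_{y,s})=-\int_M\phi(K_{y,s})\,dg_s
\]
is $C^1$ and may be differentiated under the integral sign. Fix $y$, and put $k:=K_{y,s}$ and $h:=-\phi'(k)\in C_b^\infty(M)$. Let $V$ be the solution in (H1) with $V(\cdot,s)=h$. Then
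\[
\nabla E(y)=\int_Mh\,\nabla_yK_{y,s}\,dg_s=\nabla V(y,0).
\]
Proposition \ref{Bochner} with $(a,b)=(\frac12,0)$ therefore gives
\begin{equation}\label{half}
|\nabla E|^2(y)\le\frac n{8|s|}-\frac14\int_MRk\,dg_s-\int_M\left(\Delta h-|\nabla h|^2\right)k\,dg_s .
\end{equation}

We claim that the last integral is nonnegative. Since $\nabla h=-\phi''(k)\nabla k$, \eqref{phi} shows that $k|\nabla h|^2\le-\langle\nabla k,\nabla h\rangle$, that is,
\[
\left(\Delta h-|\nabla h|^2\right)k\ge\operatorname{div}(k\nabla h).
\]
By completeness, there are compactly supported cutoff functions $0\le\eta_j\le1$ with $\eta_j\to1$ and $|\nabla\eta_j|\le1/j$. Since $k$ has unit mass,
\[
\int_M\eta_j\left(\Delta h-|\nabla h|^2\right)k\,dg_s\ge-\int_Mk\langle\nabla\eta_j,\nabla h\rangle\,dg_s\ge-\frac{\sup|\nabla h|}{j}.
\]
The claim follows on letting $j\to\infty$, because $\Delta h-|\nabla h|^2$ is bounded.

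Thus \eqref{half} yields $|\nabla E|^2\le\frac14\big(\frac n{2|s|}-\Rmin\big)$ at every point of $(M,g_0)$. Integrating along a minimizing geodesic, we obtain
\[
\Ent_\varepsilon(K_{x,s})\le\Ent_\varepsilon(K_{y,s})+\frac12\left(\frac n{2|s|}-\Rmin\right)^{\frac12}\dist_0(x,y)\quad\text{ for all }\quad x,y\in M.
\]
Letting $\varepsilon\searrow0$ and using \eqref{defNash} completes the proof.
\end{proof}

\end{document}
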